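\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Pfin}{\mathcal{P}_{\mathrm{fin}}}
\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\Hc}{\mathbf{Hc}}
\newcommand{\Mc}{\mathbf{Mc}}
\newcommand{\Abs}{\mathbf{Abs}}
\newcommand{\SA}{\mathbf{SA}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\use}{\mathsf{use}}
\newcommand{\del}{\mathsf{del}}
\newcommand{\has}{\mathsf{has}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\catch}{\mathsf{catch}}
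\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ite}[3]{\mathtt{if}\ #1\ \mathtt{then}\ #2\ \mathtt{else}\ #3}

\begin{document}
\title{(Hyper/multi)coherence spaces and\\ the theories of Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hypercoherences and multicoherences agree on first order functions, where both capture sequentiality, and disagree on functionals. This raises the question of how many notions of higher order sequentiality there are.

We attach a coherence semantics of simple types to each first order theory of Boolean algebras with more than two elements. Coherence spaces come from the four element algebra, hypercoherences from atomless algebras and multicoherences from atomic algebras. We prove that the list is complete: every extensional continuous model extending one of these semantics has the finite elements of exactly one of them. The maximal ones are thus classified by Tarski's invariants. In particular, infinitely many pairwise incompatible models are sequential at first order and maximal among all extensional continuous models.

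We then show that sequential algorithms implement only those coherence semantics which lie below hypercoherences. This excludes multicoherences. Yet they implement a fragment of multicoherences which is not strongly stable, so they have no greatest extensional fragment.
\end{abstract}

\tableofcontents

\paragraph{Notations.}
The set $V$ of values is either $\{0,1\}$ or $\N$. Simple types are built on one basis type $\iota$. The letters $\Gamma,\Delta$ denote finite lists of types, and $(\sigma_1,\ldots,\sigma_n)\to\tau$ means $\sigma_1\to\cdots\to\sigma_n\to\tau$. So each type has a unique form $\Gamma\to\iota$. Operations are extended to lists componentwise. A list of sets is identified with its disjoint sum.

\section{Introduction}

\subsection{Strong stability and multicoherences}

Berry's stable functions~\cite{Ber78}, and their presentation by Girard's coherence spaces~\cite{Gir87}, rest on a binary relation. Such a relation does not detect all failures of sequentiality. The strongly stable functions of Bucciarelli and Ehrhard~\cite{BE94}, presented by Ehrhard's hypercoherences~\cite{Ehr93}, use finite sets in place of pairs and are exactly the sequential functions at first order. At all types, they form the extensional collapse of the sequential algorithms of Berry and Curien~\cite{BC82,Ehr99,vO97,Lon02,Mel05}. Longley~\cite{Lon02} gave further characterizations of this hierarchy and put it forward as a canonical notion of sequential functional.

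While studying non uniform semantics, Boudes~\cite{Bou11} met a competitor. In his multicoherences, coherence is a property of finite multisets. They have the same first order functions as hypercoherences, but not the same functionals. Three questions follow. Are there other such semantics? Can they be merged into a greatest one? And is there a sequential computation behind each multicoherent functional?

\subsection{From multiplicities to Boolean algebras}

Think of a multiset of points as a family of runs of a program. To decide whether a family of cliques is coherent, one looks at its sections. In multicoherences each run picks one point in its clique. In hypercoherences a run may split and pick several points.

We let the runs form the Stone space of a Boolean algebra. The runs which cannot split are then the atoms. Each exponential quantifies over the refinements of a finite partition, and each linear negation is a negation. So being a clique is a first order property of the algebra. Our key lemma says that every first order property arises in this way.

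\subsection{Contribution}

We work with \emph{type structures}, that is, extensional, monotone and continuous models over flat booleans or flat natural numbers. We write $T\preceq U$ when the elements of $T$ can be implemented in $U$ without changing the result of any program. Each non empty class $\K$ of Boolean algebras with more than two elements gives a type structure $\Coh_\K$. Our results are the following.

\begin{enumerate}
\item Every type structure lying above some $\Coh_\LL$ has the same finite elements as $\Coh_\K$, for a unique elementary class $\K$ (Theorem~\ref{th:main}). Nothing is assumed about the way the type structure was built. Over the booleans, the poset of these type structures is thus the poset of consistent theories of our algebras.

\item $\Coh_\K$ is maximal among all type structures iff the theory of $\K$ is complete. It is sequential at first order iff this theory has an infinite model. Hence hypercoherences are one of a countable infinity of maximal sequential coherence semantics, no two of which have a common extension (Corollary~\ref{cor:seq}).

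\item Sequential algorithms implement $\Coh_\K$ iff it lies below hypercoherences (Theorem~\ref{th:sa}). So the answer to the third question is negative, and hypercoherences are canonical among the coherence semantics that sequential algorithms can run.

\item This canonicity stops at coherence semantics. Two multicoherent functionals generate a type structure which sequential algorithms implement and which has no common extension with hypercoherences (Theorem~\ref{th:nogreatest}).
\end{enumerate}

Table~\ref{table} shows some instances. In it, as in the whole paper, a semantics is called sequential when it is so at first order.

\begin{table}[ht]
\centering\small
\caption{Algebras and semantics}\label{table}
\begin{tabular}{|l|l|c|c|c|}
\hline
Algebras & Semantics & sequential & maximal & run by algorithms\\
\hline
four elements & coherence spaces & no & yes & no\\
atomless & hypercoherences & yes & yes & yes\\
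atomic & multicoherences & yes & no & no\\
infinite atomic & new & yes & yes & no\\
$\text{atomless}\times 2^k$, for a fixed $k\geq1$ & new & yes & yes & no\\
all & new & yes & no & yes\\
\hline
\end{tabular}
\end{table}

\subsection{Former works}

Our definition of coherence follows Boudes's $K$-coherence spaces, which are the case of finite algebras. Lamarche~\cite{Lam95} gave a different common generalization of coherence spaces and hypercoherences. Testing sequentiality on tuples of runs goes back to Sieber~\cite{Sie92}.

The closest earlier study of maximal notions is Longley's comparison of type structures~\cite{Lon02}. He shows that strongly stable and Scott continuous functionals have no common extension, and he discusses the scope of a Church's thesis at higher types. We claim no priority for the general idea that such a thesis needs qualification. Our order is a variant of his, in which $\lambda$-terms keep their standard meaning.

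The use of a strictness test to read traces comes from Longley's modulus functional~\cite{Lon99} and from Paolini's definability theorem for coherence spaces~\cite{Pao06}. The points of Lemma~\ref{lem:blocks} are variants of Berry's function, of the kind studied in~\cite{Buc97}. The logical relation of Section~\ref{sec:nogreatest} has varying arity, as in~\cite{JT93}.

\subsection{Contents}

Section~\ref{sec:prelim} shows that a type structure with a strictness test is made of sets of points. Section~\ref{sec:coh} introduces the new semantics. Section~\ref{sec:class} contains the classification. Section~\ref{sec:sa} deals with sequential algorithms.

\section{Preliminaries}\label{sec:prelim}

\subsection{Type structures}

\emph{Terms} are simply typed $\lambda$-terms with constants $\bot$ and $v\in V$ of type $\iota$, and with conditionals $\Ite{M=v}{N}{N'}$ of type $\iota$, strict in $M$. They may contain \emph{parameters} taken from a model. We set
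\[
M;N\ :=\ \Ite{M=0}{N}{N},\qquad [M=v]\ :=\ \Ite{M=v}{0}{\bot}.
\]
Define terms $\pr^n_\sigma:\iota\to\sigma\to\sigma$ as follows. The term $\pr^n_\iota\,z\,x$ returns $x$ if $x\leq n$, and $z;x$ otherwise. Then $\pr^n_{\sigma\to\tau}\,z\,f=(\pr^n_\tau z)\circ f\circ(\pr^n_\sigma z)$. So $\pr^n0$ is the identity and $\pr^n\bot$ is the usual $n$-th projection.

\begin{definition}
A \emph{type structure} $T$ consists of $T_\iota=V\cup\{\bot\}$ and of sets $T_{\sigma\to\tau}$ of functions from $T_\sigma$ to $T_\tau$, in which every closed term with parameters in $T$ has a value. We require:
\begin{itemize}
\item (monotonicity) if $h\in T_{\iota\to\iota}$ and $h\bot\neq\bot$, then $h$ is constant;
\item (continuity) if $F\in T_{\Gamma\to\iota}$, $y\in T_\Gamma$ and $Fy\neq\bot$, then $F(\pr^n\bot\,y)\neq\bot$ for some $n$.
\end{itemize}
It is \emph{sequential} when each function in $T_{\iota^m\to\iota}$ fixed by some $\pr^n\bot$ is defined by a term without parameters.
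\end{definition}

Continuity is automatic when $V=\{0,1\}$. The Scott, stable, strongly stable and fully abstract models of PCF are type structures.

\begin{definition}
Let $T$ be a type structure and $U$ a model of our terms, extensional or not, with $U_\iota=V\cup\{\bot\}$. We write $T\preceq U$ when there is a type preserving map $c\mapsto c^*$ from $T$ to $U$ such that
\[
M[c_1,\ldots,c_k]=M[c_1^*,\ldots,c_k^*]
\]
for each closed term $M$ of type $\iota$ with parameters $c_1,\ldots,c_k$. We call $T$ \emph{maximal} when $T\preceq U$ implies $U\preceq T$ for every type structure $U$.
\end{definition}

Given such a map, we write $x\sim x'$ when $x=M[\vec c\,]$ and $x'=M[\vec c\,^*]$ for some closed term $M$, of any type. This relation is preserved by all terms and is equality at $\iota$.

The \emph{strictness test} $\st:(\iota\to\iota)\to\iota$ is given by
\[
\st\,h=\begin{cases}\bot&\text{if }h0=\bot,\\ 0&\text{if }h0\neq\bot\text{ and }h\bot=\bot,\\ 1&\text{if }h\bot\neq\bot.\end{cases}
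\]

\subsection{Traces}

All our models will take their points in the same sets. Put $W_{\Gamma\to\iota}=\Pfin(W_\Gamma)\times V$, where $W_\Gamma$ is the disjoint sum of the $W_\sigma$ for $\sigma$ in $\Gamma$. In particular $W_\iota=V$. A \emph{point} $(u,v)$ has \emph{input} $u$. The points of a given type in which only values $\leq n$ occur form a finite set $W^n$.

A point of $\Delta\to\tau$ can also be read as a pair $(u,b)$ with $u\in\Pfin(W_\Delta)$ and $b\in W_\tau$. For $t\subseteq W_{\Delta\to\tau}$ and $x\subseteq W_\Delta$ we set
\[
t\cdot x=\{b\mid (u,b)\in t\text{ for some }u\subseteq x\}.
\]
In a type structure $T$, the \emph{trace} of $F\in T_{\Gamma\to\iota}$ is defined by induction on types. It is the set of points $(\tr u,v)$, with $u\in T_\Gamma$ of finite trace, such that $Fu=v$ and $Fu'=\bot$ whenever $\tr u'\subsetneq\tr u$.

\begin{lemma}[traces]\label{lem:trace}
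Let $T$ be a type structure containing $\st$. Then $\tr$ is injective, and we identify elements with their traces. Moreover:
\begin{enumerate}
\item each finite subset of an element is an element;
\item $Fx=F\cdot x$ for $F\in T_{\Delta\to\tau}$ and $x\in T_\Delta$. When $\tau=\iota$, at most one point of $F$ has its input included in $x$. We say that $F$ \emph{uses} this point on $x$;
\item for each finite set $u$ and each point $a$ there are terms $\res_u$ and $\use_a$, independent of $T$ and with $\st$ as only parameter, such that $\res_u\,0\,x=x$ and $\res_u\bot\,x=x\cap u$, while $\use_aF\,y$ is $0$ if $F$ uses $a$ on $y$, is $1$ if $F$ uses another point, and is $\bot$ if $Fy=\bot$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $\sigma=\Gamma\to\iota$ and prove two more facts. First, $\pr^n\bot\,x=x\cap W^n$. Second, there are terms $\del_a$ with $\del_a0\,x=x$ and $\del_a\bot\,x=x\setminus\{a\}$. From them we get $\res_u\,z$ by choosing $n$ with $u\subseteq W^n$ and composing $\pr^nz$ with the $\del_az$ for $a\in W^n\setminus u$. In turn $\res$ gives item~1.

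Assume all this for the types of $\Gamma$ and let $F\in T_\sigma$. Monotonicity of $\lambda z.F(\res_u\,z\,y)$ gives
\begin{equation}\label{eq:mono}
u\subseteq y,\ u\text{ finite},\ Fu=v\in V\ \Longrightarrow\ Fy=v.
\end{equation}
With continuity, it follows that $Fy=v$ iff $(u,v)\in\tr F$ for some $u\subseteq y$. So $\tr$ is injective.

For $w$ finite, let $G_w=\lambda y.\st(\lambda z.F(\res_w\,z\,y))$. If $(u,v)\in F$, then $G_wu$ is $1$ when $u\subseteq w$ and $0$ otherwise. By~\eqref{eq:mono} applied to $G_w$, the same holds of $G_wy$ for each $y\supseteq u$. Hence $y$ determines $u$, and the used point is unique. The term $\use_{(w,v)}$ tests $Fy$ and the values $G_{w'}y$ for $w'\subseteq w$.

The definition of traces now gives the following principle.
\begin{quote}
$(*)$ Suppose that the inputs of a set $t$ of points belong to $T$, that no $y\in T_\Gamma$ includes the inputs of two points of $t$, and that $G\in T_\sigma$ satisfies $Gy=t\cdot y$ for all $y$. Then $G=t$.
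\end{quote}
Put $\del_a\,z\,F=\lambda y.\,\Ite{\use_aF\,y=0}{z;Fy}{Fy}$. Applying $(*)$ to $\pr^n\bot F$ and to $\del_a\bot F$ gives the two facts at type $\sigma$. Applying it to $Fx$ gives item~2 for all $\tau$.
\end{proof}

For a finite $u\in T_\Gamma$, let $\has_u\,y$ be the term which runs $[\use_a\,y_m\,w=0]$ for each $m$ and each point $a=(w,v)$ of the $m$-th component of $u$, and then returns $0$. Its parameters are $\st$ and the inputs $w$. It returns $0$ if $u\subseteq y$ and $\bot$ otherwise.

\begin{lemma}[inclusion]\label{lem:incl}
Let $T$ and $U$ be type structures, with $\st\in T$.
\begin{enumerate}
\item If $T\preceq U$, then $\st\in U$, and each finite element $x$ of $T$ belongs to $U$ and satisfies $x\sim x$.
\item If $\st\in U$ and $T_\sigma\subseteq U_\sigma$ for all $\sigma$, then $T\preceq U$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For any $h$, the function $\lambda z.h(z;0);0$ is one of $\lambda z.\bot$, $\lambda z.z;0$ and $\lambda z.0$. On these three terms $\st^*$ agrees with $\st$. So $\lambda h.\st^*(\lambda z.h(z;0);0)$ is the strictness test of $U$, and $\st\sim\st$.

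We proceed by induction on types. Let $x=\{a_1,\ldots,a_k\}$ with $a_i=(u_i,v_i)$. Consider the term which, on argument $y$, looks for the first $i$ with $\use_{a_i}x\,y=0$ and returns $\has_{u_i}y;v_i$, or $\bot$ if there is none. In $T$ it denotes $x$. Evaluate it in $U$, with $x^*$ in place of $x$ and with the other parameters unchanged, as the induction hypothesis allows. Since $u_j\sim u_j$, we have $\use_{a_j}x^*u_j=0$, so $a_j\in x^*$ for all $j$. Hence the term maps $y$ to $x\cdot y$, and its trace is $x$ by $(*)$.

2. Let $R$ be the logical relation between $T$ and $U$ which is equality at $\iota$. Call $T$-point a point whose input is in $T$. We check by induction that $x\mathrel{R}x$ for $x\in T$, and that $x\mathrel{R}x'$ implies that $x$ is the set of $T$-points of $x'$. If $y\mathrel{R}y'$ then $x\cdot y'=x\cdot y$, because the inputs of $x$ consist of $T$-points. This is the first claim. If $x\mathrel{R}x'$, then $x$ and $x'$ agree on the finite elements of $T_\Gamma$. These are closed under subsets, which gives the second claim. By the fundamental lemma of logical relations we may take $c^*=c$.
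\end{proof}

\subsection{Boolean algebras}

From now on, \emph{algebra} means Boolean algebra with more than two elements. A class of algebras is \emph{elementary} when it is the class of models of a set of first order sentences. It is \emph{complete} when moreover it is non empty and all its members satisfy the same sentences.

Besides compactness, we use the following consequences of Tarski's classification~\cite{Tar49}; see~\cite[\S5.5]{CK90}. There are countably many complete classes, and each has a decidable theory. The atomless algebras form a complete class, and so do the infinite atomic algebras.

The Stone space $\Omega_B$ of an algebra $B$ has at least two points. Its isolated points are the atoms of $B$. A \emph{$B$-family} in a set $E$ is a locally constant map $s:\Omega_B\to E$. It has a finite range, and amounts to the partition $(s^{-1}(e))_{e\in E}$ of the unit of $B$. A \emph{section} of a $B$-family $u$ of sets is a $B$-family $a$ such that $a(\omega)\in u(\omega)$ for all $\omega$.

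\section{$\K$-coherence semantics}\label{sec:coh}

\subsection{Families and cliques}

\begin{definition}\label{def:coh}
A $B$-family $(u,v)$ in $W_{\Gamma\to\iota}$ is \emph{coherent} if it is constant or if $u$ has an incoherent section. Otherwise it is \emph{incoherent}. A $B$-family in $W_\Gamma$ is incoherent if it stays in one summand and is incoherent there, and is coherent otherwise. A $B$-family of sets of points is \emph{compatible} if all its sections are coherent.
\end{definition}

So a family in $W_\iota$ is coherent iff it is constant. A non constant family of type $\iota^n\to\iota$ is coherent iff there is an argument to which all its points give a value, and not always the same one.

\begin{definition}
Let $\K$ be a non empty class of algebras. The \emph{web} $|\Gamma\to\iota|_\K$ is the set of points whose input is a list of finite $\K$-cliques. A \emph{$\K$-clique} is a subset of the web in which every $B$-family is coherent, for every $B\in\K$. We write $\Coh_\K$ for the hierarchy of $\K$-cliques.
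\end{definition}

When $\K$ is the class of all algebras we speak of \emph{absolute} points and cliques, and we write $\Abs$ for $\Coh_\K$.

Let $B\in\K$ and let $(u,b)$ be a $B$-family in $|\Delta\to\tau|_\K$. Since a constant family of cliques is compatible, Definition~\ref{def:coh} takes the familiar form:
\begin{equation}\label{eq:arrow}
(u,b)\text{ is coherent iff }\ \bigl(u\text{ compatible}\Rightarrow b\text{ coherent and }(b\text{ constant}\Rightarrow u\text{ constant})\bigr).
\end{equation}

\begin{proposition}[semantics of simple types]\label{prop:model}
With application $t\cdot x$, the hierarchy $\Coh_\K$ is a type structure containing $\st$, in which each clique is its own trace.
\end{proposition}

\begin{proof}
Call a map $f$ from the cliques of $\Delta$ to those of $\tau$ \emph{$\K$-stable} if it is Scott continuous and if, for each $B\in\K$ and each compatible $B$-family $x$ of cliques, $f\circ x$ is compatible and $f(\bigcap_\omega x(\omega))=\bigcap_\omega f(x(\omega))$. These maps contain the projections and are closed under tupling and composition.

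Let $t$ be a clique of $\Delta\to\tau$, let $x$ be compatible and let $b$ be a section of $t\cdot x$. Choose a family $u$ with $u(\omega)\subseteq x(\omega)$ and $(u(\omega),b(\omega))\in t$. It is compatible. By~\eqref{eq:arrow}, $b$ is coherent, and if $b$ is constant then so is $u$, whence $u\subseteq\bigcap_\omega x(\omega)$. Taking $x$ constant shows that $t$ maps cliques to cliques. The general case shows that this map is $\K$-stable.

Conversely, let $f$ be $\K$-stable and let $t$ be the set of pairs $(u,b)$ with $u$ finite and minimal such that $b\in f(u)$. By continuity $f(x)=t\cdot x$. Take a family $(u,b)$ in $t$ with $u$ compatible. Then $b$ is a section of $f\circ u$, so it is coherent. If $b$ is constant then $b\in f(\bigcap_\omega u(\omega))$, and $u$ is constant by minimality. So $t$ is a clique.

A clique cannot contain both $(u,b)$ and $(u',b)$ with $u\subsetneq u'$, as a family taking these two values contradicts~\eqref{eq:arrow}. Hence the two constructions are mutually inverse. The types $(\Delta,\sigma)\to\tau$ and $\Delta\to(\sigma\to\tau)$ are equal, so currying preserves and reflects $\K$-stability. Therefore all $\lambda$-terms have a value.

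The conditional has the points $(\{v\},\{c\},\emptyset,c)$ and $(\{v'\},\emptyset,\{c\},c)$ for $v'\neq v$. In a non constant family of these, one of the three arguments is a non constant family of singletons. So they form a clique. The test $\st$ has the points $(\{(\emptyset,v)\},1)$ and $(\{(\{0\},v)\},0)$. The input of a non constant family of these has a unique section, which is incoherent. So they form a clique too.

Monotonicity is clear. By induction on types, $\pr^n\bot\,x=x\cap W^n$, which gives continuity, and $\tr x=x$.
\end{proof}

If $\LL\subseteq\K$ then $\K$-cliques are $\LL$-cliques, so $\Coh_\K\preceq\Coh_\LL$ by Lemma~\ref{lem:incl}. In particular $\Abs$ is below all these semantics.

\subsection{The known semantics}

\begin{example}
A $2^k$-family is a $k$-tuple, and its coherence depends only on the underlying multiset. Our sections are then those of Boudes. So, for $K$ a non empty subset of $\N\setminus\{0,1\}$, the class $\{2^k\mid k\in K\}$ gives his uniform $K$-coherence semantics with the set based exponential. For $K=\{2\}$ we get coherence spaces. For $K=\N\setminus\{0,1\}$ we get the multicoherence hierarchy $\Mc$.
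\end{example}

\begin{example}
In an atomless algebra, each non zero element splits into any finite number of non zero parts. So a finite set is the range of a section of $u$ iff it is included in $\bigcup_\omega u(\omega)$ and meets each $u(\omega)$. By induction, coherence depends only on the range and is Ehrhard's. We get the hypercoherence hierarchy $\Hc$.
\end{example}

\subsection{Power coherence spaces}

Boudes presents these semantics by means of a \emph{power} $P$, such as finite multisets or non empty finite sets. One might hope for more semantics from other powers, such as lists or probability distributions. We show that they bring nothing new. This subsection is not used later.

Let $P$ be a functor on sets which preserves inclusions and weak pullbacks. Assume that each $s\in P(E)$ lies in $P(E_0)$ for a least set $E_0$, its \emph{support}, which is finite and non empty, and that not all supports are singletons. Define $P$-coherence as above, with elements of $P(E)$ in place of families and with ``of support a singleton'' in place of ``constant''. The sections of $u$ are the $P\pi_2(r)$ for $r\in P(\{(w,a)\mid a\in w\})$ such that $P\pi_1(r)=u$.

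\begin{proposition}[powers]
The $P$-coherence hierarchy is $\Coh_\K$ for some class $\K$.
\end{proposition}

\begin{proof}
Since $P$ preserves inverse images, the support of $Pf(s)$ is the image under $f$ of the support of $s$. A \emph{refinement} of $s$ is an element $r$ together with a map $\pi$ between supports such that $P\pi(r)=s$. The map $\pi$ is onto. By weak pullbacks, two refinements of $s$ have a common refinement over $s$.

Start from any $s_0$ whose support $I_0$ is not a singleton. We build a chain of refinements $s_n$, of supports $I_n$, with the following property. For each $n$ and each $u:I_n\to\Pfin(W_\Gamma)$ such that $Pu(s_n)$ has an incoherent section, there are $m\geq n$ and $a:I_m\to W_\Gamma$ such that $a(j)\in u(\pi j)$ for all $j$ and $Pa(s_m)$ is incoherent. One such requirement can be met at any stage. Indeed a weak pullback lifts $s_n$ and the section to an element of $P(\{(i,a)\mid a\in u(i)\})$, and we take a common refinement of this element and of the current stage. There are countably many requirements, so all can be met.

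Let $B$ be the algebra whose Stone space is the inverse limit of the $I_n$. Each $B$-family factors through some $I_n$. By induction on types, a map $a$ from $I_n$ to points is coherent as a $B$-family iff $Pa(s_n)$ is coherent. For the induction step, an incoherent section over $B$ factors through some $I_m$ and gives an incoherent $P$-section, and the converse is the property of the chain. Now take for $\K$ the class of these algebras, one for each $s_0$.
\end{proof}

\section{Relating cliques and sentences}\label{sec:class}

\subsection{Coherence is first order, and conversely}

Let $E$ be finite. A formula of the language of Boolean algebras with free variables $(b_e)_{e\in E}$ expresses a property of $B$-families $s$ in $E$, by taking $b_e=s^{-1}(e)$. We call it a \emph{formula on $E$}.

\begin{lemma}\label{lem:fo}
For each finite set $t$ of points one can compute a formula on $t$ which expresses coherence in every algebra. Hence there is a sentence $\cl(t)$ which holds in $B$ iff all $B$-families in $t$ are coherent.
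\end{lemma}

\begin{proof}
By induction on types. A family is constant iff some $b_e$ equals $1$. A section of its input is a partition $(c_a)$, indexed by the finitely many points of the inputs of $t$, such that $c_a\leq\bigvee\{b_{(u,v)}\mid a\in u\}$. So the existence of an incoherent section is a first order property.
\end{proof}

It follows that $\Coh_\K$ depends only on the sentences true in all members of $\K$. So we may always take $\K$ elementary.

\begin{lemma}\label{lem:blocks}
Let a finite set $A$ be partitioned into blocks. There is an injection of $A$ into the absolute points of some type $\iota^n\to\iota$ such that, over any algebra, a non constant family in $A$ has an incoherent image iff its range is a block.
\end{lemma}

\begin{proof}
All outputs are $0$. Take one argument for each block. The members of the block give it the value $0$, and all other members of $A$ give it $1$. Take also one argument for each ordered pair $(a,a')$ of distinct members of a block. To this argument $a$ gives no value, $a'$ gives $0$, and all other members of $A$ give $1$.

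If the range meets two blocks, the argument of one of them makes the family coherent. If the range lies in a block, misses a member $a$ of it and contains $a'$, the argument $(a,a')$ does so. If the range is a block, each argument either is constant on it or is left empty by one of its members.
\end{proof}

\begin{lemma}[key lemma]\label{lem:key}
Let $\psi$ be a formula on a finite set $E$. There is an injection $e\mapsto\hat e$ of $E$ into the absolute points of some type such that, for each algebra $B$ and each non constant $B$-family $s$ in $E$,
\[
\hat s\text{ is coherent iff }B\models\psi(s).
\]
\end{lemma}

We say that this injection \emph{represents} $\psi$.

\begin{proof}
Adding dummy quantifiers, we put $\psi$ in prenex form with a strictly alternating prefix $\exists\forall\exists\cdots$. We argue by induction on the length $m$ of this prefix.

If $m=0$, the truth of $\psi(s)$ depends only on the range of $s$. Let $\mathcal R$ consist of the singletons of $E$ and of the ranges for which $\psi$ holds. Apply Lemma~\ref{lem:blocks} to $A=\{(e,R)\mid e\in R\in\mathcal R\}$, with one block for each $R$. Let $u_e$ be the image of $\{(e,R)\mid e\in R\in\mathcal R\}$. The sets $u_e$ are non empty and disjoint. Each meets a block at most once, so it is an absolute clique. Put $\hat e=(u_e,0)$. For $s$ non constant, a section of $u_s$ has the form $\omega\mapsto(s(\omega),R(\omega))$. It is incoherent iff $R$ is constant and equal to the range of $s$. So $\hat s$ is coherent iff this range is in $\mathcal R$.

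If $m>0$, write $\psi(s)$ as $\exists c\,\neg\chi(s,c)$, where $\chi$ has a prefix of the required shape and of length $m-1$. A pair $(s,c)$ is a family in $E\times\{0,1\}$. The property ``$\chi(s,c)$ or $s$ is constant'' is a formula on $E\times\{0,1\}$ with the same prefix as $\chi$. Represent it, and let $u_e$ be the image of $\{e\}\times\{0,1\}$. The second disjunct makes $u_e$ an absolute clique. Put $\hat e=(u_e,0)$. For $s$ non constant, the sections of $u_s$ are the images of the families $(s,c)$. One of them is incoherent iff $\exists c\,\neg\chi(s,c)$.
\end{proof}

A sentence $\varphi$ is in particular a formula on $\{0,1\}$. Representing it gives a set of two absolute points
\[
c_\varphi=\{0_\varphi,1_\varphi\}
\]
in which a non constant $B$-family is coherent iff $B\models\varphi$. So $c_\varphi$ is a $\K$-clique iff $\varphi$ holds throughout $\K$.

\subsection{The classification}

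\begin{theo}[classification]\label{th:main}
Let $T$ be a type structure such that $\Coh_\LL\preceq T$ for some class $\LL$. There is a unique non empty elementary class $\K$ such that the finite elements of $T$ are exactly the finite $\K$-cliques. Every element of $T$ is a $\K$-clique. When $V=\{0,1\}$, one has $T=\Coh_\K$.
\end{theo}

\begin{proof}
We have $\Abs\preceq T$. By Lemma~\ref{lem:incl}, $T$ contains $\st$ and all finite absolute cliques. Set
\[
\Sigma=\{\varphi\mid c_\varphi\in T\}
\]
and let $\K$ be the class of algebras satisfying $\Sigma$. Any elementary class as in the statement has theory $\Sigma$, which gives uniqueness.

\medskip\noindent\emph{Step 1. If $t$ is a finite set of absolute points and $\cl(t)$ holds throughout $\K$, then $t\in T$.}

By compactness, $\cl(t)$ follows from some $\varphi_1,\ldots,\varphi_k\in\Sigma$. We define a finite set $F$ of points, with one argument for each pair $(j,e)$ where $1\leq j\leq k$ and $e\in t$. For each $a\in t$, the set $F$ has one point of result $a$. Its argument $(j,e)$ is $\{1_{\varphi_j}\}$ if $e=a$, and $\{0_{\varphi_j}\}$ otherwise.

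A non constant $B$-family in $F$ comes from a non constant family $a$ in $t$. If $B$ satisfies all the $\varphi_j$, then $a$ is coherent. If $B$ refutes $\varphi_j$, then for any $e$ in the range of $a$ the argument $(j,e)$ has an incoherent section. In both cases the family is coherent by~\eqref{eq:arrow}. So $F$ is an absolute clique and belongs to $T$. Feeding $c_{\varphi_j}$ to each argument $(j,e)$ of $F$ gives $t\in T$.

Since $\{0,1\}\notin T_\iota$, this step also shows that $\K$ is not empty.

\medskip\noindent\emph{Step 2. If $t\in T$ is a finite set of absolute points, then $\varphi=\cl(t)$ belongs to $\Sigma$.}

Families in $t\times\{0,1\}$ are pairs $(a,i)$. Represent the formula ``$a$ is coherent or $i$ is constant'' by points $\langle a,i\rangle$. The sets $w_i=\{\langle a,i\rangle\mid a\in t\}$ are absolute cliques. By~\eqref{eq:arrow}, so is
\[
F=\{(\{a\},\langle a,i\rangle)\mid a\in t,\ i\in\{0,1\}\}.
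\]
Hence $F\cdot t=w_0\cup w_1$ belongs to $T$.

Now consider $G=\{(w_0,0_\varphi),(w_1,1_\varphi)\}$ and a non constant $B$-family $i$ in $\{0,1\}$. If $B\models\varphi$, then $i_\varphi$ is coherent and not constant. Otherwise there is an incoherent $B$-family $a$ in $t$, and $\langle a,i\rangle$ is an incoherent section of $w_i$. So $G$ is an absolute clique. Therefore $c_\varphi=G\cdot(w_0\cup w_1)$ belongs to $T$.

The two steps together give:
\begin{equation}\label{eq:abs}
\text{a finite set of absolute points is in $T$ iff it is a $\K$-clique.}
\end{equation}

\medskip\noindent\emph{Step 3. Reduction to absolute points.}

Let $Z$ be a finite subset of $|\sigma|_\K$. A \emph{copy} of $Z$ consists of an injection $a\mapsto\bar a$ of $Z$ into the absolute points of some type $\bar\sigma$, and of elements $\enc\in T_{\sigma\to\bar\sigma}$ and $\dec\in T_{\bar\sigma\to\sigma}$. We ask that the injection preserve and reflect the coherence of $B$-families for $B\in\K$, and that
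\[
\enc\,x=\{\bar a\mid a\in x\cap Z\},\qquad \dec\,x'=\{a\in Z\mid\bar a\in x'\}
\]
for all $x\in T_\sigma$ and $x'\in T_{\bar\sigma}$. We prove by induction on $\sigma=\Gamma\to\iota$ that:
\begin{itemize}
\item[(i)] each finite $Z\subseteq|\sigma|_\K$ has a copy;
\item[(ii)] the finite elements of $T_\sigma$ are the finite $\K$-cliques.
\end{itemize}

For (i), let $Z_m$ be the union of the $m$-th components $u_m$ of the inputs of $Z$. Take a copy of each $Z_m$. The sets $\bar u_m$ are $\K$-cliques, and we can arrange that they are absolute cliques. To do so, represent the following formula on $\bar Z_m$: ``the family is coherent, or its range is included in one of the $\bar u_m$''. Call $\tilde a$ the point representing $\bar a$. The sets $\tilde u_m$ are absolute cliques. Over $\K$ the second disjunct implies the first, so $\bar a\mapsto\tilde a$ preserves and reflects coherence. Hence $\{(\{\bar a\},\tilde a)\mid a\in Z_m\}$ and $\{(\{\tilde a\},\bar a)\mid a\in Z_m\}$ are $\K$-cliques of absolute points. They belong to $T$ by~\eqref{eq:abs}. Composing with them turns $a\mapsto\tilde a$ into a copy, which we use from now on.

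Write $\enc_\Gamma$ and $\dec_\Gamma$ for the lists of maps of these copies. Send $(u,v)\in Z$ to the absolute point $(\bar u,v)$. This injection preserves and reflects coherence over $\K$, because it does so on sections. For $x\in T_\sigma$, principle $(*)$ gives
\[
x\circ\dec_\Gamma=\{(\bar u,v)\mid(u,v)\in x\text{ and }u_m\subseteq Z_m\text{ for all }m\},
\]
and symmetrically for $x'\circ\enc_\Gamma$. So we obtain a copy of $Z$ by setting
\[
\enc\,x=\res_{\bar Z}\bot\,(x\circ\dec_\Gamma),\qquad \dec\,x'=\res_Z\bot\,(x'\circ\enc_\Gamma).
\]

We turn to (ii). By (ii) for the types of $\Gamma$, each element of $T_\sigma$ is included in $|\sigma|_\K$. Let $t\subseteq|\sigma|_\K$ be finite and take a copy of $t$. Then $t\in T$ iff $\bar t\in T$. By~\eqref{eq:abs} this holds iff $\bar t$ is a $\K$-clique, that is, iff $t$ is one.

\medskip
Finally, the finite subsets of an element of $T$ are in $T$, so this element is a $\K$-clique. When $V=\{0,1\}$ all elements are finite.
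\end{proof}

\begin{corollary}[maximality]\label{cor:max}
Let $\K$ and $\LL$ be non empty elementary classes.
\begin{enumerate}
\item $\Coh_\K\preceq\Coh_\LL$ iff $\LL\subseteq\K$.
\item Some type structure lies above both $\Coh_\K$ and $\Coh_\LL$ iff $\K\cap\LL\neq\emptyset$.
\item $\Coh_\K$ is maximal iff $\K$ is complete.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose $\Coh_\K\preceq T$, and let $\K_T$ be the class given by the theorem. If $\varphi$ holds throughout $\K$, then $c_\varphi\in T$ by Lemma~\ref{lem:incl}. So $\K_T\subseteq\K$. This gives the direct implications of items 1 and 2. The converses follow from the observation after Proposition~\ref{prop:model}.

If $\K$ is complete, then $\K_T=\K$, so $T\preceq\Coh_\K$ by the theorem and Lemma~\ref{lem:incl}. Otherwise a complete subclass of $\K$ gives a strictly greater type structure.
\end{proof}

\subsection{Sequential semantics}

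\begin{proposition}[sequentiality]\label{prop:seq}
For $\K$ elementary, $\Coh_\K$ is sequential iff $\K$ contains an infinite algebra.
\end{proposition}

\begin{proof}
Over an infinite algebra, every non empty finite set is the range of a family. So a finite clique of type $\iota^n\to\iota$ with at least two points has an argument to which all its points give a value, not always the same. Testing this argument splits the clique into smaller ones. Cliques with at most one point are definable, and we conclude by induction.

If $\K$ has no infinite member, then by compactness its Stone spaces have at most $k$ points, for some $k$. Lemma~\ref{lem:blocks}, applied to a single block of size $k+1$, gives a $\K$-clique which is not absolute. It is not definable, because a first order term without parameters denotes the same function in $\Coh_\K$ and in $\Abs$.
\end{proof}

\begin{corollary}[maximal sequential semantics]\label{cor:seq}
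The coherence semantics which are both sequential and maximal correspond one to one to the complete classes of infinite algebras. They form a countably infinite set, and no two of them have a common extension. In each of them it is decidable whether a finite set of points is a clique. The hierarchy $\Hc$ is one of them. The hierarchy $\Mc$ lies strictly below exactly one of them, that of infinite atomic algebras.
\end{corollary}

\begin{proof}
Combine Corollary~\ref{cor:max}, Proposition~\ref{prop:seq}, Lemma~\ref{lem:fo} and Tarski's classification. There are infinitely many such classes because, for $A$ atomless, $A\times2^k$ has exactly $k$ atoms. The least elementary class containing the finite algebras consists of atomic algebras, and has an infinite member by compactness. So it is the class of all atomic algebras.
\end{proof}

\section{Sequential algorithms}\label{sec:sa}

In this section $V=\N$, and $\SA$ is the Berry--Curien model of sequential algorithms. It is the error free part of the model $\SA^\top$ of algorithms with one error $\top$. There the basis type is $\N\cup\{\bot,\top\}$, and a conditional whose test is $\top$ returns $\top$. We use three known facts. The first two are from~\cite{CCF94}; see also~\cite{Lai07}.
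\begin{enumerate}
\item[(A)] $\SA^\top$ is extensional.
\item[(B)] Each $f\in\SA^\top$ of type $\iota^n\to\iota$ either is constant or has a \emph{first index} $i$, such that $fz=z_i$ whenever $z_i\in\{\bot,\top\}$. An error free algorithm $\catch$ returns $\bot$ and $\top$ on the constants $\bot$ and $\top$. On any other $f$ it reports either that $f$ is constant or its first index.
\item[(C)] $\Hc$ is the extensional collapse of $\SA$~\cite{Ehr99,vO97,Lon02}. Choosing an algorithm for each strongly stable functional thus gives $\Hc\preceq\SA$.
\end{enumerate}

\subsection{Multicoherences are not run by algorithms}

Let $\rho=\iota^4\to\iota$ and $\eps\in\{1,2\}$. We write $(x,y,z)_1$ for $(x,y,z,\bot)$ and $(x,y,z)_2$ for $(x,y,\bot,z)$. Consider the following cliques of type $\rho$, which are definable without parameters:
\[
p_\eps=\{(\eps,\bot,0)_\eps\mapsto0,\ (\bot,\eps,1)_\eps\mapsto0\},\qquad
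q_\eps=\{(\eps,\eps,\bot,\bot)\mapsto0,\ (0,0,\bot,\bot)\mapsto\eps\}.
\]
They give the points $\dot p_\eps=(p_\eps,0)$ and $\dot q_\eps=(q_\eps,0)$ of $\tau=\rho\to\iota$.

\begin{lemma}\label{lem:atom}
Suppose that a $B$-family equals $\dot p_\eps$ at one isolated point, stays in $\{\dot q_1,\dot q_2\}$ elsewhere, and takes the value $\dot q_{3-\eps}$. Then it is incoherent.
\end{lemma}

\begin{proof}
Take a section of its input. At the isolated point, the section gives the value $\eps$ to one of the first two arguments. All points of $q_1$ and $q_2$ give a value to that argument, and those of $q_{3-\eps}$ give a value other than $\eps$. So the section is coherent.
\end{proof}

Let $C_\eps$ abbreviate $[f(0,0,\bot,\bot)=\eps]$, and define terms without parameters:
\[
M_\eps=\lambda f.\ f\bigl(\,(f((C_\eps;\eps),\,\eps,\,1)_\eps;\eps),\ (C_\eps;\eps),\ 0\,\bigr)_\eps\,;0.
\]
On $p_\eps$, the test $C_\eps$ diverges, and the two other calls are on $(\bot,\eps,1)_\eps$ and $(\eps,\bot,0)_\eps$. On $q_\eps$, the test succeeds and the two other calls use $(\eps,\eps,\bot,\bot)\mapsto0$. In each case both points of the argument are needed. So the trace of $M_\eps$ includes $F_\eps=\{\dot p_\eps,\dot q_\eps\}$, which is thus an absolute clique.

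\begin{theo}[implementable semantics]\label{th:sa}
For $\K$ elementary and non empty, the following are equivalent:
\begin{enumerate}
\item $\Coh_\K\preceq\SA$;
\item $\Coh_\K\preceq\Hc$;
\item $\K$ contains the atomless algebras.
\end{enumerate}
In particular $\Mc\not\preceq\SA$.
\end{theo}

\begin{proof}
Items 2 and 3 are equivalent by Corollary~\ref{cor:max}, and they imply item 1 by (C). Suppose that item 3 fails. Then every $B\in\K$ has an atom.

The set $\Phi=\{(F_1,1),(F_2,2)\}$ is a $\K$-clique. Indeed, given a non constant $B$-family $\eps$, choose $\dot p_{\eps(\omega)}$ at one isolated point and $\dot q_{\eps(\omega)}$ elsewhere. By Lemma~\ref{lem:atom}, this is an incoherent section of $F_\eps$. We have $\Phi M_\eps=\eps$. So item 1 would give an algorithm $\Phi^*$ with $\Phi^*M_\eps=\eps$.

Using $\catch\,f$, define an algorithm $N$ by
\[
N\,z_1z_2f=\begin{cases}
0&\text{if $f$ is a numeric constant},\\
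z_\eps;M_\eps f&\text{if $f$ has first index }2+\eps,\\
\Ite{f(0,0,\bot,\bot)=1}{z_1;M_1f}{z_2;M_2f}&\text{if $f$ has first index $1$ or $2$}.
\end{cases}
\]
We claim that $N\,0\,\bot=M_1$ and $N\bot\,0=M_2$. By (A), it is enough to check this on each $f\in\SA^\top$. The case of a constant is clear. If the first index is $2+\eps$, then $M_{3-\eps}f=\bot$, as required. If the first index is $1$ or $2$, then $M_\eps f=C_\eps$ whenever $C_\eps\in\{\bot,\top\}$. So, with $r=f(0,0,\bot,\bot)$, we have $M_\eps f=r$ when $r\in\{\bot,\top\}$, and $M_\eps f=\bot$ when $r$ is a number other than $\eps$. This proves the claim.

Now $\lambda z_1z_2.\Phi^*(Nz_1z_2)$ maps $(0,\bot)$ to $1$ and $(\bot,0)$ to $2$. This contradicts (B).
\end{proof}

\subsection{No greatest extensional fragment}\label{sec:nogreatest}

We now exhibit a multicoherent functional which is not strongly stable but which an algorithm computes correctly on all the arguments that programs can build. For $\eps,j\in\{1,2\}$, set
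\begin{align*}
x_1&=\{\dot p_1,\dot q_1\},\qquad x_2=\{\dot q_1,\dot q_2\}&&\text{of type }\tau,\\
Q_{\eps,j}&=\{(\{0\},x_j,\eps),\ (\{\eps\},\emptyset,j)\}&&\text{of type }\kappa=\iota\to\tau\to\iota,\\
X_\eps&=\{(Q_{\eps,1},0),\ (Q_{\eps,2},0)\}&&\text{of type }\kappa\to\iota,\\
\Theta&=\{(X_1,1),\ (X_2,2)\}&&\text{of type }(\kappa\to\iota)\to\iota.
\end{align*}
The sets $x_j$, $Q_{\eps,j}$ and $X_\eps$ are defined, in every type structure containing $\st$, by the following terms, where $r$ stands for $f(0,0,\bot,\bot)$:
\begin{align*}
x_1&=\res_{x_1}\bot\,M_1,\qquad x_2=\res_{x_2}\bot\,(\lambda f.f(r,r,\bot,\bot)),\\
Q_{\eps,j}&=\lambda m\,x.\ \Ite{m=0}{\has_{x_j}x;\eps}{[m=\eps];j},\\
X_\eps&=\res_{X_\eps}\bot\,\bigl(\lambda Q.\ Q\,0\,(\lambda f.\Ite{Q\,\eps\,(\lambda g.\bot)=1}{x_1f}{x_2f});0\bigr).
\end{align*}
So they are absolute cliques, and $\has_{X_\eps}$ can be written with $\st$ as its only parameter.

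\begin{lemma}\label{lem:theta}
\begin{enumerate}
\item $\Theta$ is a clique of $\Mc$.
\item $X_1\cup X_2$ is a clique of $\Hc$.
\item There are no $\chi\in\Mc_{\iota^n\to\tau}$ and $z,z'$ such that $\dot q_1\in\chi(\bot,\ldots,\bot)$, $\dot p_1\in\chi z$ and $\dot q_2\in\chi z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\eps$ be a non constant family over a finite algebra. Let $j$ be $1$ at one point and $2$ elsewhere. We check that the family $Q_{\eps,j}$ is compatible. If a section takes a point $(\{\eps\},\emptyset,j)$ somewhere, its first argument is a non constant family of singletons. Otherwise its second argument is $x_j$. This has the section equal to $\dot p_1$ at the chosen point and to $\dot q_2$ elsewhere, which is incoherent by Lemma~\ref{lem:atom}. In both cases the section of $Q_{\eps,j}$ is coherent. So $(Q_{\eps,j},0)$ is an incoherent section of $X_\eps$.

2. We work over an atomless algebra. First, $x_1\cup x_2$ is a clique. Indeed a family in it which stays neither in $x_1$ nor in $x_2$ takes the values $\dot p_1$ and $\dot q_2$. Form a section of its input which takes both points of $p_1$, and the point $(0,0,\bot,\bot)\mapsto\eps$ in $q_\eps$. No argument has a value in all these points, so the section is incoherent.

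Now let $(Q_{\eps,j},0)$ be a non constant family in $X_1\cup X_2$. The section $(\{0\},x_j,\eps)$ of its input is not constant, and the family $x_j$ is compatible because $x_1\cup x_2$ is a clique. So this section is incoherent.

3. The clique $\chi$ would contain three points $(\emptyset,\dot q_1)$, $(u,\dot p_1)$ and $(u',\dot q_2)$. The triple $(\emptyset,u,u')$ has no section, so it is compatible. The triple of results is incoherent by Lemma~\ref{lem:atom}. This contradicts~\eqref{eq:arrow} over $2^3$.
\end{proof}

We define two error free algorithms. The algorithm $\st^*$ evaluates $h0$, then uses $\catch$ to return $1$ if $h$ is constant and $0$ otherwise. For the second, put
\[
\Pi\,k_1k_2=\lambda m\,x.\ \Ite{m=1}{k_1}{\Ite{m=2}{k_2}{(x\,q_1;\bot)}}.
\]
On argument $X$, the algorithm $\Theta^*$ applies $\catch$ to $Y=\lambda k_1k_2.X(\Pi k_1k_2)$. If $Y$ has first index $\eps$, it returns $\has_{X_\eps}X;\eps$, computed with $\st^*$. If $Y$ is a numeric constant, it diverges.

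\begin{lemma}[correctness]\label{lem:correct}
Each closed term of type $\iota$ with parameters $\st$ and $\Theta$ has the same value in $\Mc$ as it has in $\SA$ with $\st^*$ and $\Theta^*$.
\end{lemma}

\begin{proof}
We use a Kripke logical relation. A \emph{world} is a non empty finite set $Z\subseteq\N^n$. A world $Z'\subseteq\N^{n'}$ \emph{extends} $Z$ if $n'\geq n$ and the projection of $Z'$ on the first $n$ coordinates is exactly $Z$. Functions of $n$ variables are then seen as functions of $n'$ variables. We write $\xi\bot$ for $\xi(\bot,\ldots,\bot)$.

At the world $Z$ we relate elements $\xi\in\Mc_{\iota^n\to\sigma}$ to elements $a\in\SA^\top_\sigma$. For $\sigma=\iota$, they are related in three cases:
\[
a=\top;\qquad a=\xi\bot\in\N;\qquad a=\bot\text{ and }\xi z=\bot\text{ for some }z\in Z.
\]
For an arrow type, $\xi$ and $a$ are related if $\lambda z.\xi z(\eta z)$ and $ab$ are related whenever $\eta$ and $b$ are related at an extension of $Z$. Relatedness persists under extension.

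It suffices to show that each constant is related to its algorithm at every world. The fundamental lemma, at the world with $n=0$, then gives the result, since an error free algorithm of type $\iota$ is not $\top$. The cases of $\bot$, of values and of conditionals are immediate.

\emph{The strictness test.} Let $\xi$ and $h$ be related. If $h0\in\{\bot,\top\}$, then $\st^*h=h0$, and we conclude from the relatedness of $\lambda z.\xi z0$ and $h0$. Otherwise $\xi\bot\,0=h0\in\N$. By (B), $h\bot\neq\top$, so $h\bot=\xi\bot\,\bot$. Hence $\st^*h=\st(\xi\bot)\in\N$. From now on the fundamental lemma applies to $\has_{X_\eps}$.

\emph{The functional $\Theta$.} Let $\xi$ and $X$ be related at $Z$. If $\Theta^*X$ is a number $\eps$, then $\has_{X_\eps}X$ is a number, so $X_\eps\subseteq\xi\bot$ and $\Theta(\xi\bot)=\eps$. It remains to assume that $\eps(z)=\Theta(\xi z)$ is defined for all $z\in Z$, and to prove that $\Theta^*X\neq\bot$.

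Extend $Z$ to $Z'=\{(z,\eps(z),j)\mid z\in Z,\ j\in\{1,2\}\}$. Define $\pi(z,\eps,j)=Q_{\eps,j}$ by cases on $\eps$ and $j$, with $\pi$ undefined elsewhere. For $i\in\{1,2\}$, let $k_i=\top$ if $\eps(z)=i$ for all $z\in Z$, and $k_i=\bot$ otherwise. We claim that $\pi$ and $\Pi k_1k_2$ are related at $Z'$.

Let $(\mu,m)$ and $(\chi,x)$ be related pairs, of types $\iota$ and $\tau$, at an extension $Z''$ of $Z'$. The value $\Pi k_1k_2\,m\,x$ is $\bot$ or $\top$. So we assume that $\pi z(\mu z)(\chi z)$ is defined for all $z\in Z''$, and we show that this value is $\top$. Since $\mu$ is defined on $Z''$, we have $m\neq\bot$. If $m=\top$ we are done. Otherwise $\mu$ is the constant $m$, which is $0$, $1$ or $2$.
\begin{itemize}
\item If $m\in\{1,2\}$, then $\eps(z)=m$ for all $z\in Z$. So $k_m=\top$.
\item If $m=0$, then $\chi z\supseteq x_j$ at each $z\in Z''$ lying above a triple with last component $j$. Both values of $j$ occur. As $\dot q_1\in x_1\cap x_2$, the value $\chi z\,q_1$ is defined throughout $Z''$, so $x\,q_1\neq\bot$. If $x\,q_1$ were a number, $\chi\bot\,q_1$ would be defined. Since $\chi\bot\subseteq\chi z$, the point used would be $\dot q_1$, against Lemma~\ref{lem:theta}(3). So $x\,q_1=\top$.
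\end{itemize}
This proves the claim.

Hence $\lambda z.\xi z(\pi z)$ and $Yk_1k_2$ are related at $Z'$. The former is defined throughout $Z'$. It is undefined at $\bot$, because $\pi\bot=\emptyset$ and a clique including $X_\eps$ has no point of empty input. Therefore $Yk_1k_2=\top$.

If $Y$ is constant, then $\Theta^*X=\top$. Otherwise its first index $i$ satisfies $k_i=\top$. Then $X_i\subseteq\xi z$ for all $z\in Z$, so $\has_{X_i}X\neq\bot$, and $\Theta^*X\neq\bot$.
\end{proof}

\begin{theo}[no greatest fragment]\label{th:nogreatest}
There is a type structure $T_0$ such that $T_0\preceq\SA$ and $T_0\preceq\Mc$, and such that no type structure lies above both $T_0$ and $\Hc$. In particular, there is no greatest type structure below $\SA$.
\end{theo}

\begin{proof}
Let $D$ consist of the elements of $\Mc$ definable from $\st$ and $\Theta$. Let $\approx$ be the extensional partial equivalence relation of $D$, that is, the logical relation on $D$ which is equality at $\iota$. We have $\st\approx\st$, since $\st\,h$ depends only on $h0$ and $h\bot$. Hence $\has_{X_\eps}\approx\has_{X_\eps}$. Since $\Theta X=\eps$ iff $\has_{X_\eps}X=0$, we get $\Theta\approx\Theta$. So $\approx$ is reflexive on $D$, and the quotient $T_0$ is extensional. It inherits monotonicity and continuity from $\Mc$.

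Choose a defining term for each element of $T_0$. This gives $T_0\preceq\Mc$, and $T_0\preceq\SA$ by Lemma~\ref{lem:correct}.

Suppose that a type structure lies above $T_0$ and $\Hc$. As $\Hc$ is maximal, we get $T_0\preceq\Hc$. By Lemma~\ref{lem:incl}, $X_\eps\sim X_\eps$. So the strongly stable functional which implements $\Theta$ maps $X_1$ to $1$ and $X_2$ to $2$. This is impossible, since $X_1\cup X_2$ is a clique of $\Hc$.
\end{proof}

\section{Conclusion and further works}

\subsection{What is canonical}

The choice between sets and multisets in a coherence relation is the choice between two theories of Boolean algebras, and every other consistent theory is available too. Sequentiality at first order, maximality and decidability of cliques do not single out hypercoherences, even when taken together. Among maximal coherence semantics, implementation by sequential algorithms does. Theorem~\ref{th:nogreatest} shows that this last criterion gives no greatest notion among arbitrary type structures.

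\subsection{Beyond coherence semantics}

Theorem~\ref{th:main} says nothing about type structures which do not lie above $\Abs$, such as Scott's model. We do not know how many maximal extensional fragments sequential algorithms have. We do not know either whether games with state, where a repeated question may receive a new answer, implement $\Mc$. Finally, we have only treated simple types with a set based exponential. A non uniform version of $\Coh_\K$ for full linear logic, along the lines of~\cite{Bou11}, remains to be written.

\begin{thebibliography}{CCF94}

\bibitem[BC82]{BC82} G.~Berry and P.-L. Curien. Sequential algorithms on concrete data structures. \emph{Theoretical Computer Science}, 20:265--321, 1982.

\bibitem[BE94]{BE94} A.~Bucciarelli and T.~Ehrhard. Sequentiality in an extensional framework. \emph{Information and Computation}, 110(2), 1994.

\bibitem[Ber78]{Ber78} G.~Berry. Stable models of typed $\lambda$-calculi. In \emph{ICALP}, LNCS 62. Springer, 1978.

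\bibitem[Bou11]{Bou11} P.~Boudes. Non-uniform (hyper/multi)coherence spaces. \emph{Mathematical Structures in Computer Science}, 21(1), 2011. arXiv:cs/0609021.

\bibitem[Buc97]{Buc97} A.~Bucciarelli. Degrees of parallelism in the continuous type hierarchy. \emph{Theoretical Computer Science}, 177(1), 1997.

\bibitem[CCF94]{CCF94} R.~Cartwright, P.-L. Curien, and M.~Felleisen. Fully abstract semantics for observably sequential languages. \emph{Information and Computation}, 111(2):297--401, 1994.

\bibitem[CK90]{CK90} C.~C. Chang and H.~J. Keisler. \emph{Model Theory}. North-Holland, third edition, 1990.

\bibitem[Ehr93]{Ehr93} T.~Ehrhard. Hypercoherences: a strongly stable model of linear logic. \emph{Mathematical Structures in Computer Science}, 3(4):365--385, 1993.

\bibitem[Ehr99]{Ehr99} T.~Ehrhard. A relative definability result for strongly stable functions and some corollaries. \emph{Information and Computation}, 152, 1999.

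\bibitem[Gir87]{Gir87} J.-Y. Girard. Linear logic. \emph{Theoretical Computer Science}, 50:1--102, 1987.

\bibitem[JT93]{JT93} A.~Jung and J.~Tiuryn. A new characterization of lambda definability. In \emph{TLCA}, LNCS 664. Springer, 1993.

\bibitem[Lai07]{Lai07} J.~Laird. Bistable biorders: a sequential domain theory. \emph{Logical Methods in Computer Science}, 3(2:5), 2007.

\bibitem[Lam95]{Lam95} F.~Lamarche. Generalizing coherent domains and hypercoherences. \emph{Electronic Notes in Theoretical Computer Science}, 1, 1995.

\bibitem[Lon99]{Lon99} J.~Longley. When is a functional program not a functional program? In \emph{ICFP}. ACM, 1999.

\bibitem[Lon02]{Lon02} J.~Longley. The sequentially realizable functionals. \emph{Annals of Pure and Applied Logic}, 117:1--93, 2002.

\bibitem[Mel05]{Mel05} P.-A. Melli\`es. Sequential algorithms and strongly stable functions. \emph{Theoretical Computer Science}, 343:237--281, 2005.

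\bibitem[Pao06]{Pao06} L.~Paolini. A stable programming language. \emph{Information and Computation}, 204(3), 2006.

\bibitem[Sie92]{Sie92} K.~Sieber. Reasoning about sequential functions via logical relations. In \emph{Applications of Categories in Computer Science}. Cambridge University Press, 1992.

\bibitem[Tar49]{Tar49} A.~Tarski. Arithmetical classes and types of Boolean algebras. \emph{Bulletin of the American Mathematical Society}, 55, 1949.

\bibitem[vO97]{vO97} J.~van Oosten. A combinatory algebra for sequential functionals of finite type. Technical Report 996, University of Utrecht, 1997.

\end{thebibliography}
\end{document}
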